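# Ohm's Law in Coherent Two-Dimensional Wires: How Many Channels Does Elastic Scattering Need at $T=0$?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a weak static potential can make the $T=0$ conductance of a hard-wall strip Ohmic at arbitrarily large lengths, both on average and in typical samples, if and only if at least two channels are open. The potential is tuned to the Fermi energy. It can be chosen stationary, with zero mean and an exponentially decaying correlator. The same threshold governs every law $g\sim L^{-\nu}$ with $0<\nu<2$. With sufficiently many channels, other weak potentials give such a law to any prescribed accuracy in every long segment of every sample.

---

Ohm's law is usually regarded as a transient in phase-coherent transport. According to the scaling theory of wires [1–3], a conductor with $N$ open channels and mean free path $\ell$ has conductance $g\sim N\ell/L$ only for $\ell\ll L\ll N\ell$. This window has been derived rigorously in certain weak-coupling, many-channel limits [4]. Longer wires are localized. For lattice strips with independent site potentials this is a theorem [5,6], and a recent preprint asserts pure point spectrum for the whole plane [7]. Tarasov [8] argued perturbatively for the opposite conclusion: elastic intermode scattering should give $\langle g\rangle\approx\pi N\ell/4L$ at $L\gg N\ell$, with localization surviving only for $N=1$. As a claim about generic disorder this conflicts with Refs. [5,6]. It leaves open whether *any* elastic disorder can sustain Ohm's law indefinitely, and whether the threshold of two channels is real.

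The known exceptions to localization behave differently. Dimer-type correlations keep $g$ of order unity at special energies [9,10]. Critical chiral and superconducting wires have $\langle g\rangle\sim L^{-1/2}$, while their typical conductance is a stretched exponential [11,12]. A similar split occurs in other anomalously localized wires [13]. At band edges the transfer matrix is a Jordan block and $g\sim L^{-2}$ [14,15]. Quasiperiodic chains have strongly oscillating resistances with power-law envelopes [16], and clean graphene is Ohmic only at lengths below its width [17]. We know of no earlier wire with a fixed number of channels in which both the mean and the typical conductance remain Ohmic as $L\to\infty$.

The aim of this paper is to settle both questions in the continuum waveguide of Ref. [8], with all evanescent modes retained and with no perturbative approximation. For every $N\ge2$ we construct weak, zero-mean, short-range correlated disorder that is Ohmic at all large lengths, and we find the distribution of its conductance. For $N=1$ we show that no weak stationary disorder can do this, whatever its correlations. We then extend the dichotomy to other power laws and obtain a version valid in individual samples. The results are collected in the theorem at the end.

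We consider the equation $(-\Delta+V)\psi=k_F^2\psi$ in the strip $0<y<\pi$ with hard walls, where $k_F>1$ is not an integer. The modes $\varphi_j=\sqrt{2/\pi}\,\sin jy$ with $j\le N=[k_F]$ are open and have wavenumbers $k_j=(k_F^2-j^2)^{1/2}$. The potential is real and weak: $|V|\le\varepsilon\le\varepsilon_0$, with $\varepsilon_0$ sufficiently small. Unless stated otherwise, $\varepsilon_0$ and the constants $C$ depend only on $k_F$.

A sample is obtained by setting $V=0$ outside $x_1\le x\le x_2$. Its conductance $g(x_1,x_2)=\operatorname{tr}t^\dagger t$ is given by the Landauer formula, which is equivalent to linear response [18]. We write $g(L)=g(0,L)$. A random potential is *stationary* if its law is invariant under translations in $x$. It *obeys the $L^{-\nu}$ law* if

$$
\limsup_{L\to\infty}L^\nu\langle g(L)\rangle<\infty,\qquad
\lim_{c\to0}\,\liminf_{L\to\infty}\mathsf P\{L^\nu g(L)\ge c\}=1. \tag{1}
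$$

The mean and the typical conductance are then both of order $L^{-\nu}$. Ohm's law is the case $\nu=1$.

The open-mode amplitudes $\psi_j(x)$ form a vector $z\in\mathbb R^{2N}$, with $z_j=k_j^{1/2}\psi_j$ and $z_{N+j}=k_j^{-1/2}\psi_j'$. A sample acts on $z$ by a transfer matrix $T$, which is symplectic for $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and has singular values $e^{\pm\vartheta_j}$. In terms of its $N\times N$ blocks, the standard relation [3] reads

$$
g(T)=\sum_{j=1}^N\cosh^{-2}\vartheta_j=\|2Z^{-1}\|_2^2,\qquad Z=T_{11}+T_{22}+i(T_{12}-T_{21}). \tag{2}
$$

Here $\|\cdot\|_2$ is the Hilbert–Schmidt norm, and $\|\cdot\|$ will denote the operator norm. Multiplication by a symplectic matrix $B$ shifts each $\vartheta_j$ by at most $\ln\|B\|$. Hence

$$
|\ln g(B_2TB_1)-\ln g(T)|\le2\ln(\|B_1\|\,\|B_2\|). \tag{3}
$$

First we reduce the waveguide to a product of finite matrices. Reference [8] eliminates all modes but one. We eliminate only the closed modes, which preserves flux conservation.

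Write $\psi=Fz+w$, where $Fz=\sum_{j\le N}k_j^{-1/2}z_j\varphi_j$ and $w=Q\psi$ is the projection on the closed modes. On those modes let $\kappa=\operatorname{diag}(j^2-k_F^2)^{1/2}$, and call its smallest entry $3\mu$. Let $R(x)$ be the free propagator, which rotates each plane $(z_j,z_{N+j})$ through the angle $k_jx$. Every bounded solution satisfies

$$
\begin{aligned}
z(x)&=R(x-x_0)z(x_0)-\int_{x_0}^xR(x-x')JF^*(V\psi)(x')\,dx',\\
w(x)&=-\int_{-\infty}^{\infty}(2\kappa)^{-1}e^{-\kappa|x-x'|}Q(V\psi)(x')\,dx'.
\end{aligned}\tag{4}
$$

Together these have the form $\psi=\psi_0+\mathcal GV\psi$, with $\psi_0=FR(x-x_0)z(x_0)$. The operator $\mathcal G$ is bounded in the norm $\sup_xe^{-\mu|x-x_0|}\|\psi(x,\cdot)\|_{L^2}$, and also in the norm with $2\mu$ in place of $\mu$. The Neumann series therefore gives, for each $z(x_0)$, a unique solution of Eq. (4) with finite $\mu$-norm. These solutions form a $2N$-dimensional space that does not depend on $x_0$.

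Divide the strip into cells $np\le x<(n+1)p$. We fix $p$ so that no number $p(k_i+k_j)$, and no number $p(k_i-k_j)$ with $i\ne j$, is a multiple of $2\pi$. Put $R=R(p)$ and

$$|V|_n=\sup_{x,y}e^{-\mu|x-np|}|V(x,y)|.$$

Solutions for two potentials with the same $z(np)$ satisfy

$$\psi-\tilde\psi=(1-\mathcal GV)^{-1}\mathcal G(V-\tilde V)\tilde\psi.$$

Estimate $\tilde\psi$ in the $\mu$-norm and the difference in the $2\mu$-norm, and then use Eq. (4) again. This shows that, on the $n$th cell, the quantities $\psi-\psi_0$, $w$ and $w'$ are Lipschitz functions of $V$ in the norm $|\cdot|_n$. All three vanish at $V=0$.

The Wronskian $\int(\psi_1\psi_2'-\psi_1'\psi_2)\,dy$ of two solutions is independent of $x$, as follows by differentiating it mode by mode. In the coordinates $z(np)$ it has an antisymmetric matrix $\Omega_n$, and $\Omega_n-J$ is bilinear in $w$ and $w'$. Define $\Sigma_n=(J^{-1}\Omega_n)^{1/2}$ by the binomial series. The identity $X^TJ=JX$ holds for $X=J^{-1}\Omega_n$, hence for $\Sigma_n$. It follows that $\Sigma_n^TJ\Sigma_n=\Omega_n$. Thus the matrix

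$$M_n(V):\ \Sigma_nz(np)\mapsto\Sigma_{n+1}z((n+1)p)$$

is exactly symplectic. Equation (4) gives

$$
M_n(V)=R\exp[b_n(V)+r_n(V)],\qquad
b_n(V)=-J\Big(\int_0^p\!\!\int_0^\pi V(np+x,y)\chi_i\chi_j\,dy\,dx\Big)_{i,j=1}^{2N}, \tag{5}
$$

where $\chi_j=k_j^{-1/2}\varphi_j\cos k_jx$ and $\chi_{N+j}=k_j^{-1/2}\varphi_j\sin k_jx$. Both $b_n$ and $r_n$ belong to the symplectic Lie algebra $\mathfrak{sp}$. Every contribution to $r_n$ contains at least two factors that vanish at $V=0$ and are Lipschitz in $|\cdot|_n$. Therefore

$$
r_n(0)=0,\qquad \|r_n(V)-r_n(\tilde V)\|\le C\varepsilon\,|V-\tilde V|_n. \tag{6}
$$

These matrices describe the infinite wire, and we must relate them to a sample cut out of it. Let $\tilde V$ be the cut potential and $n_i=[x_i/p]$. Outside the sample $w$ decays exponentially and $\Sigma_n\to1$. The transfer matrix of the sample is thus the product of all $M_n(\tilde V)$, up to free rotations.

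Put $M_n^0=M_n(V)$ for $n_1\le n<n_2$, and $M_n^0=R$ otherwise. By Eqs. (5) and (6),

$$\|M_n(\tilde V)-M_n^0\|\le C\varepsilon e^{-\mu pd_n},\qquad d_n=\min_i|n-n_i|.$$

Let $U_n^{(i)}$ solve $U_{n+1}=M_n^0U_n$ with $U^{(i)}_{n_i}=1$. This matrix and its inverse have norm at most $e^{C\varepsilon|n-n_i|}$. Taking $i=1$ to the left of the midpoint $(n_1+n_2)/2$ and $i=2$ elsewhere, write

$$M_n(\tilde V)=U^{(i)}_{n+1}(1+E_n)\big(U^{(i)}_n\big)^{-1}.$$

Then $\|E_n\|\le C\varepsilon e^{-(\mu p-C\varepsilon)d_n}$, so $\sum_n\|E_n\|\le C\varepsilon$. The product telescopes on each side of the midpoint. Up to rotations it equals $B_2M_{n_2-1}\cdots M_{n_1}B_1$, with symplectic $B_i=1+O(\varepsilon)$. By Eq. (3),

$$
\big|\ln g(x_1,x_2)-\ln g\big(M_{n_2-1}(V)\cdots M_{n_1}(V)\big)\big|\le C\varepsilon, \tag{7}
$$

uniformly in the length of the sample.

Next we invert the reduction: we prescribe the matrices $M_n$ and find the potential. Fixed-point constructions of a single obstacle with prescribed scattering coefficients are known from work on invisibility in waveguides [19,20]. Here that idea is applied to infinitely many cells coupled by evanescent fields.

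The products $\chi_i\chi_j$ with $i\le j$ are linearly independent on a cell. To see this, pass to the complex basis $e^{\pm ik_jx}\sin jy$, labelled by the points $\mathbf K=(\pm k_j,j)$ of the Fermi circle. The product labelled by $\{\mathbf K,\mathbf K'\}$ contains the plane wave with wave vector $\mathbf K+\mathbf K'\ne0$. A nonzero sum of two points of a circle determines the pair, so this wave occurs in no other product. Consequently the Born map $b_0$ has a linear right inverse $v\mapsto W[v]$, from $\mathfrak{sp}$ to bounded potentials supported in the cell $n=0$.

For a sequence $v=(v_n)$ put $V[v]=\sum_nW[v_n](x-np,y)$. The conditions $M_n(V[v])=Re^{u_n}$ become

$$v_n=u_n-r_n(V[v]).$$

Suppose $\sup\|u_n\|\le\rho$ with $\rho$ small. By Eq. (6) the right side is a contraction on the ball $\sup\|v_n\|\le2\rho$. Its fixed point commutes with shifts of $n$ and satisfies

$$
\|v_n-u_n\|\le C\rho^2,\qquad
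\|v_n-\tilde v_n\|\le2\sup_je^{-\mu p|n-j|}\|u_j-\tilde u_j\|. \tag{8}
$$

The second inequality is the same contraction estimate in the weighted norm on its right side.

We also want zero mean and decaying correlations. They can be arranged by a change of frame that barely affects $g$. Let $G_n=e^{h_n}$ be any stationary sequence of symplectic matrices with $\|h_n\|\le\rho$. Let $\mathbb T$ be the torus of rotations of the $N$ planes $(z_j,z_{N+j})$, and $\mathfrak t$ its Lie algebra. Take $K_0$ uniform on $\mathbb T$ and take $\eta_n$ uniform in the ball of radius $\rho$ in $\mathfrak t$, all independent of each other and of $(G_n)$. For a small parameter $\zeta=\zeta_0+\zeta_1\in\mathfrak t\oplus\mathfrak t^\perp=\mathfrak{sp}$, prescribe

$$
M_n=e^{\zeta_1}K_{n+1}G_nK_n^{-1}e^{-\zeta_1},\qquad K_{n+1}=Re^{\zeta_0+\eta_n}K_n. \tag{9}
$$

This sequence is stationary. By Eq. (8), the corresponding controls are

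$$v_n=\Lambda\zeta+\eta_n+K_nh_nK_n^{-1}+O\big((\rho+\|\zeta\|)^2\big),\qquad
\Lambda\zeta=\zeta_0+R^{-1}\zeta_1R-\zeta_1 .$$

Conjugation by $R$ has eigenvalues $e^{ip(\pm k_i\pm k_j)}\neq1$ on $\mathfrak t^\perp$, by our choice of $p$. Hence $\Lambda$ is invertible. The mean $\langle v_0\rangle$ is continuous in $\zeta$, by Eq. (8) and dominated convergence. For a suitable constant $C$ and small $\rho$, the map $\zeta\mapsto\zeta-\Lambda^{-1}\langle v_0\rangle$ sends the ball $\|\zeta\|\le C\rho$ into itself. Brouwer's theorem supplies a $\zeta$ for which $\langle v_n\rangle=0$, and then $\langle V\rangle=0$.

Finally, replace $V(x,y)$ by $V(x+\tau,y)$, with $\tau$ independent and uniform on $[0,p)$. We obtain a stationary potential with zero mean and $|V|\le C\rho$. The frames in Eq. (9) cancel between neighbouring cells. Equations (3) and (7) therefore give, for every sample and every segment,

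$$
\big|\ln g(x_1,x_2)-\ln g(G_{n_2-1}\cdots G_{n_1})\big|\le C\rho,\qquad n_i=[(x_i+\tau)/p]. \tag{10}
$$

*If the $G_n$ are independent, the correlator $\langle V(\mathbf r)V(\mathbf r')\rangle$ decays exponentially in $|x-x'|$.* Indeed, a sum of sufficiently many kicks $\eta_n$ has a density bounded below on $\mathbb T$. The Markov chain $(K_n,\eta_n,h_n)$ thus satisfies Doeblin's condition and mixes exponentially, at a rate depending on $\rho$. By Eq. (8), $v_n$ is within $Ce^{-\mu pl}$ of a function of the states of the chain at times $n-l,\dots,n+l$. Taking $l=[|n|/3]$ shows that the covariance of $v_0$ and $v_n$ decays exponentially. The means vanish, so averaging over $\tau$ preserves this decay.

As a first application, take $G_n=\left(\begin{smallmatrix}e^a&0\\0&e^{-a}\end{smallmatrix}\right)$ with small $a>0$. Then $g(L)\le Ce^{-2aL/p}$ for every $N$. Weakness, zero mean and short-range correlations therefore do not by themselves imply an Ohmic conductance.

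We now turn to single-mode wires, where Ohm's law meets a geometric obstruction. For $N=1$ the matrices $M_n$ belong to $SL_2(\mathbb R)$ and act on the hyperbolic plane. Let $o_n$ be the image of the point fixed by rotations under $(M_{n-1}\cdots M_0)^{-1}$. By Eq. (2), the product from cell $i$ to cell $j$ has conductance

$$g_{ij}=\frac{2}{1+\cosh\operatorname{dist}(o_i,o_j)} .$$

By Eq. (7), this is within a factor of $2$ of $g(ip,jp)$.

We claim that for any $n$ points of the hyperbolic plane and any $\theta\le1$,

$$
\#\{(i,j):g_{ij}<\theta\}\le\frac{n^2}{8}\quad\Longrightarrow\quad\frac1{n^2}\sum_{i,j}g_{ij}\ge c_0\sqrt\theta, \tag{11}
$$

with an absolute constant $c_0>0$.

By the centerpoint theorem [21], a finite planar set has a point $o$ in its convex hull such that every closed half-plane containing $o$ holds at least one third of the set. We apply this in the Klein model, where geodesics are straight. Let $\mathcal D$ be the disc $\cosh\operatorname{dist}(o,\cdot)\le\sqrt{2/\theta}$, and suppose that it holds at most $n/6$ of the points.

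For each $o_i\notin\mathcal D$, at least $n/3-n/6$ points $o_j\notin\mathcal D$ are seen from $o$ at an angle of at least $\pi/2$ to $o_i$. For these points the hyperbolic law of cosines gives

$$\cosh\operatorname{dist}(o_i,o_j)\ge\cosh\operatorname{dist}(o,o_i)\,\cosh\operatorname{dist}(o,o_j)>2/\theta,$$

so $g_{ij}<\theta$. This produces at least $5n^2/36>n^2/8$ such pairs, contrary to the hypothesis.

Hence $\mathcal D$ holds more than $n/6$ points. Its area is less than $2\pi\sqrt{2/\theta}$, so it can be divided into $O(\theta^{-1/2})$ sets of diameter at most $1$. Within each set $g_{ij}>3/4$. The Cauchy–Schwarz inequality, applied to the numbers of points in these sets, proves Eq. (11).

Now let $V$ be stationary, and suppose that $\mathsf P\{g(L)\ge cL^{-\nu}\}\ge19/20$ for all large $L$. Apply Eq. (11) to $o_1,\dots,o_n$ with $\theta=\frac c2(np)^{-\nu}$. For large $n$, the expected fraction of pairs with $g_{ij}<\theta$ is at most $1/20+O(1/n)\le1/16$. By Markov's inequality, the hypothesis of Eq. (11) holds with probability at least $1/2$. Averaging and using stationarity, we find

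$$
1+4\sum_{j=1}^{n}\langle g(jp)\rangle\ge c'\,n^{1-\nu/2},\qquad c'>0. \tag{12}
$$

For $0<\nu<2$ this forces $\limsup L^{\nu/2}\langle g(L)\rangle>0$, which is incompatible with Eq. (1).

In particular, a single-mode wire with a typically Ohmic conductance cannot have $\langle g\rangle=o(L^{-1/2})$. This exponent is attained. Take $G_n=\left(\begin{smallmatrix}1&\pm s\\0&1\end{smallmatrix}\right)$ with independent fair signs in Eq. (10). A product of $n$ factors has $g=4/(4+X^2)$, where $X$ is a simple random walk with step $s$. Its typical value is of order $1/n$ and its mean is of order $n^{-1/2}$.

A second open mode removes the obstruction. Let $d=[N/2]\ge1$, and suppose first that $N=2d$. For small $a>0$ and small real symmetric $d\times d$ matrices $\xi_k$, put

$$
G_k=\begin{pmatrix}1&Y_k\\0&1\end{pmatrix}\begin{pmatrix}A&0\\0&(A^T)^{-1}\end{pmatrix},\qquad
A=\begin{pmatrix}1&a\\0&1\end{pmatrix},\qquad
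Y_k=\begin{pmatrix}0&\xi_k\\\xi_k&0\end{pmatrix}. \tag{13}
$$

The entries of $A$ and $Y_k$ are $d\times d$ blocks, and $G_k$ is symplectic. If $N$ is odd, the remaining mode is given the matrix $\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$. Over $n$ cells that mode contributes $4/(4+\alpha^2)$ to $g$, where $\alpha=na$.

The product $T=G_n\cdots G_1$ can be found exactly, because

$$A^jY_k(A^T)^j=\begin{pmatrix}2ja\,\xi_k&\xi_k\\\xi_k&0\end{pmatrix}.$$

Its blocks are $T_{11}=A^n$, $T_{22}=(A^T)^{-n}$, $T_{21}=0$ and

$$
T_{12}=\begin{pmatrix}\Gamma&X\\X&0\end{pmatrix},\qquad X=\sum_{k=1}^n\xi_k,\qquad\Gamma=a\sum_{k=1}^n(n-2k)\xi_k. \tag{14}
$$

Set $\beta=\alpha+iX$, $\Theta=\beta^{-1}(2+i\Gamma)(\beta^\dagger)^{-1}$ and $\Phi=(1+2\Theta)^{-1}$. The Hermitian part of $\Theta$ is positive, so $\|\Phi\|\le1$. Also $\|\beta^{-1}\|\le1/\alpha$. Direct multiplication confirms that

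$$
Z=\begin{pmatrix}2+i\Gamma&\beta\\-\beta^\dagger&2\end{pmatrix},\qquad
2Z^{-1}=\begin{pmatrix}4(\beta^\dagger)^{-1}\Phi\beta^{-1}&-2(\beta^\dagger)^{-1}\Phi\\2\Phi\beta^{-1}&2\Theta\Phi\end{pmatrix}.
$$

For $\alpha\ge1$, all blocks of $2Z^{-1}$ except the last are $O(1/\alpha)$. To estimate the last one, use

$$\frac{\|2+i\Gamma\|_2}{\alpha^2+\|X\|^2}\le\|\Theta\|_2\le\frac{\|2+i\Gamma\|_2}{\alpha^2},\qquad
\frac{\|\Theta\|_2}{1+2\|\Theta\|}\le\|\Theta\Phi\|_2\le\|\Theta\|_2 .$$

Since $\|2+i\Gamma\|_2^2=4d+\|\Gamma\|_2^2$, we obtain for either parity of $N$

$$
\frac{4\|\Gamma\|_2^2}{\alpha^4}\Big(1+\frac{\|X\|^2}{\alpha^2}\Big)^{-2}\Big(1+\frac{4+2\|\Gamma\|}{\alpha^2}\Big)^{-2}\le g(T)\le\frac{4\|\Gamma\|_2^2}{\alpha^4}+\frac C{\alpha^2}. \tag{15}
$$

This formula displays the mechanism. Without the noise $\xi_k$, the wire sits at a degenerate band edge and $g\sim\alpha^{-2}$, as in Ref. [14]. The noise opens a transmission amplitude $2\Gamma/\alpha^2$. The Jordan block $A$, which needs two modes, makes $\Gamma$ an integrated random walk of size $n^{3/2}$. The amplitude is therefore of order $n^{-1/2}$ in typical samples.

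To make this quantitative, let $m=d(d+1)/2$, and let $e_1,\dots,e_m$ be a Hilbert–Schmidt orthonormal basis of the symmetric $d\times d$ matrices. Fix $\gamma>0$, on which the constants may now depend. For large $\ell$ choose

$$
a=\frac p\ell,\qquad s^2=\frac34\gamma Na,\qquad \xi_k=\frac s{\sqrt m}\sum_{i=1}^m\pm e_i, \tag{16}
$$

with all signs independent and fair. The $G_k$ are then independent, and Eq. (10) applies with $\rho=O(\ell^{-1/2})$. The number $n$ of cells in a sample is independent of the signs and satisfies $|np-L|\le p$.

Because $\sum_{k=1}^n(n-2k)^2=(n^3+2n)/3$,

$$\langle\|X\|_2^2\rangle=\tfrac34\gamma N\alpha,\qquad
\langle\|\Gamma\|_2^2\rangle=\tfrac14\gamma N\alpha^3(1+2n^{-2}).$$

As $\alpha\to0$, we have $T\to1$ in probability, and hence $\langle g(T)\rangle\to N$.

As $\alpha\to\infty$, both brackets in Eq. (15) tend to $1$ in probability. The $m$ coordinates of $\Gamma$ are independent sums of signs, with weights that are uniformly small relative to the standard deviation. By the Lindeberg theorem, $\Gamma/\alpha^{3/2}$ tends to an isotropic Gaussian vector. By Khinchine's inequality all its moments stay bounded. The upper bound in Eq. (15) then bounds all moments of $\alpha g(T)$. Therefore

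$$
\frac{L}{\gamma N\ell}\,g(T)\longrightarrow\frac{\chi_m^2}{m}\qquad(L/\ell\to\infty), \tag{17}
$$

in distribution and with all moments, uniformly in large $\ell$. Here $\chi^2_m$ is a chi-squared variable with $m$ degrees of freedom. Together with Eq. (10), this proves Ohm's law (1).

In the last step we change the statistics of $\xi_k$, in order to obtain other exponents and to suppress the fluctuations. We use lacunary sums distributed over several coordinates, a device borrowed from the quasi-helices of Kahane and Assouad [22,23]. Fix $0<\nu<2$, a ratio $\lambda>1$ and an integer $q\ge1$. With $\omega_j=\lambda^{-j}$ and independent uniform phases $\phi_j$, put

$$
\xi_k^{(r)}=s\sqrt{\ln\lambda}\sum_{j\ge0,\ j\equiv r\ (\mathrm{mod}\ q)}\omega_j^{\nu/2}\,e^{i(\omega_jk+\phi_j)},\qquad r=1,\dots,q. \tag{18}
$$

These sequences are stationary and bounded. Their real and imaginary parts will serve as coordinates of $\xi_k$ in the basis $e_i$. The parameters $a$ and $s$ are now arbitrary small numbers, and constants may depend on all the parameters.

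Let $u_j=n\omega_j$. The $j$th harmonic contributes to $\Gamma/(as\,n^{2-\nu/2})$ a term of modulus $\sqrt{\ln\lambda}\,u_j^{\nu/2}|f_n(u_j)|$, where

$$f_n(u)=\frac1{n^2}\sum_{k=1}^n(n-2k)e^{iuk/n}\longrightarrow f(u)=\int_0^1(1-2t)e^{iut}\,dt$$

locally uniformly in $u$. Summation by parts gives $|f_n(u)|\le\min(1,3\pi/u)$ for $0<u\le n$. The terms therefore decrease geometrically on both sides of $u_j=1$, and $\Gamma=O(n^{2-\nu/2})$. The same argument gives $X=O(n^{1-\nu/2})$. Equation (15) now yields

$$
g(T)=\frac{4\|\Gamma\|_2^2}{\alpha^4}+o(n^{-\nu})=O(n^{-\nu}). \tag{19}
$$

The estimates are uniform in the phases. Moving the segment only changes the phases, so they are also uniform in its position.

For any $N\ge2$, take $q=1$, $\lambda=2$ and $\xi_k=e_1\operatorname{Re}\xi_k^{(1)}$. One of the $u_j$ lies in $[1,2)$. On $[1,2]$ we have $|f(u)|=4\int_0^{1/2}t\sin ut\,dt>0$. So $\Gamma/n^{2-\nu/2}$ contains a term, independent of the others, which is the cosine of a uniform phase with an amplitude bounded below. It follows that

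$$\mathsf P\{\|\Gamma\|_2\le c\,n^{2-\nu/2}\}=O(\sqrt c)$$

uniformly in large $n$. Equations (10) and (19) then prove the $L^{-\nu}$ law (1).

If $m\ge2q$, we can use all $2q$ real coordinates in Eq. (18). Consider the $q$ consecutive harmonics with $-q/2\le\log_\lambda u_j<q/2$. They lie in mutually orthogonal planes, so their squared moduli add whatever the phases. As $n\to\infty$, their contribution to $\|\Gamma\|_2^2/(a^2s^2n^{4-\nu})$ differs by $o(1)$ from a truncated Riemann sum, with step $\ln\lambda$, for

$$I_\nu=\int_{-\infty}^\infty e^{\nu t}|f(e^t)|^2\,dt .$$

The integrand is continuous and decays exponentially in both directions. The full Riemann sums thus tend to $I_\nu>0$ as $\lambda\to1$, uniformly in the offset of the grid. For fixed $\lambda$, the sum of the moduli of all the other harmonics tends to zero as $q\to\infty$, uniformly in $n$.

Given $\delta>0$, we can therefore choose first $\lambda$ and then $q$, depending only on $\nu$ and $\delta$, so that for all large $n$ and all phases

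$$\Big|\ln\frac{\|\Gamma\|_2^2}{a^2s^2I_\nu\, n^{4-\nu}}\Big|\le\frac\delta3 .$$

Equation (19) gives $g(T)$ close to $\sigma L^{-\nu}$, with $\sigma=4I_\nu p^\nu s^2/a^2$. We fix $s/a$ to obtain any desired $\sigma$. We then take $a$ so small that the error in Eq. (10) is below $\delta/3$.

This completes the proof of the following statement.

**Theorem.** *Let $k_F>1$ be non-integer and $N=[k_F]$.*

**i)** *Let $N=1$ and $0<\nu<2$, and let $V$ be any stationary potential with $|V|\le\varepsilon_0$. If $\mathsf P\{g(L)\ge cL^{-\nu}\}\ge19/20$ for some $c>0$ and all large $L$, then $\limsup L^{\nu/2}\langle g(L)\rangle>0$. In particular, $V$ does not obey the $L^{-\nu}$ law.*

**ii)** *Let $N\ge2$ and $\gamma>0$. For every sufficiently large $\ell$ there is a stationary potential with zero mean, an exponentially decaying correlator and $|V|=O(\ell^{-1/2})$, which obeys Ohm's law (1). Its mean conductance satisfies*

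$$
\begin{aligned}
(L+p)/\ell\to0:&\qquad\langle g(L)\rangle=N\,[1+O(\ell^{-1/2})+o(1)],\\
L/\ell\to\infty:&\qquad\langle g(L)\rangle=\gamma\,\frac{N\ell}{L}\,[1+O(\ell^{-1/2})+o(1)].
\end{aligned}\tag{20}
$$

*In every sample, $Lg(L)/\gamma N\ell$ is within a factor $e^{O(\ell^{-1/2})}$ of a variable that converges to $\chi_m^2/m$ as $L/\ell\to\infty$, in distribution and with all moments. Here $m=d(d+1)/2$ and $d=[N/2]$.*

**iii)** *Let $N\ge2$ and $0<\nu<2$. There are arbitrarily weak stationary potentials with zero mean that obey the $L^{-\nu}$ law.*

**iv)** *Given $0<\nu<2$ and $\delta>0$, there is $N_0$ with the following property. For every $N\ge N_0$ and $\sigma>0$ there are arbitrarily weak stationary potentials with zero mean such that, for some nonrandom $L_0$,*

$$
e^{-\delta}\,\frac{\sigma}{L^{\nu}}\le g(x,x+L)\le e^{\delta}\,\frac{\sigma}{L^{\nu}} \tag{21}
$$

*in every sample, for all $x$ and all $L\ge L_0$.*

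With $\gamma=\pi/4$, Eq. (20) reproduces the ballistic and long-wire formulas proposed in Ref. [8], now for a specified ensemble and with controlled errors. Here $\ell$ is the crossover length of that ensemble, not a Born estimate. For two or three channels the limit in Eq. (17) is the Porter–Thomas distribution. In general its relative variance is $2/m$, which is about $16/N^2$ for large $N$.

The potentials constructed here are special. They depend on $k_F$, and we do not make them statistically homogeneous across the strip. Exponential decay of the correlator is asserted only in part ii). There is therefore no conflict with the localization of generic disorder.

The Ohmic behaviour does survive small perturbations over long distances. Adding any potential bounded by $\varepsilon'\le\varepsilon$ changes each $M_n$ by $O(\varepsilon')$. By Eq. (14), products over $n$ cells and their inverses have norm $O(n^2)$. The telescoping used for Eq. (7) then changes $\ln g$ by $O(\varepsilon+\varepsilon'L^5)$, as long as $\varepsilon'L^5$ is small.

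In summary, weak elastic scattering can sustain Ohm's law at $T=0$ at arbitrarily large lengths exactly when two or more channels are open. With one channel, the geometry of the hyperbolic plane forces enough highly transmitting segments to lift the mean conductance far above $1/L$. With two channels, noise acting on a degenerate band edge gives a transmission amplitude of order $L^{-1/2}$ in typical samples. With sufficiently many channels, the resistance of every long segment can be made proportional to its length to any prescribed accuracy.

---

1. O. N. Dorokhov, JETP Lett. **36**, 318 (1982).
2. P. A. Mello, P. Pereyra, and N. Kumar, Ann. Phys. (N.Y.) **181**, 290 (1988).
3. C. W. J. Beenakker, Rev. Mod. Phys. **69**, 731 (1997).
4. S. Bachmann, M. Butz, and W. De Roeck, arXiv:1204.0823.
5. I. Ya. Goldsheid and G. A. Margulis, Russ. Math. Surveys **44**(5), 11 (1989).
6. A. Klein, J. Lacroix, and A. Speis, J. Funct. Anal. **94**, 135 (1990).
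7. OpenAI, *Pure-Point Spectrum for the Two-Dimensional Anderson Model at Every Positive Disorder*, preprint, github.com/openai/math (2026).
8. Yu. V. Tarasov, arXiv:cond-mat/9907085.
9. D. H. Dunlap, H.-L. Wu, and P. W. Phillips, Phys. Rev. Lett. **65**, 88 (1990).
10. F. M. Izrailev, A. A. Krokhin, and N. M. Makarov, Phys. Rep. **512**, 125 (2012).
11. C. Mudry, P. W. Brouwer, and A. Furusaki, Phys. Rev. B **59**, 13221 (1999).
12. P. W. Brouwer, A. Furusaki, I. A. Gruzberg, and C. Mudry, Phys. Rev. Lett. **85**, 1064 (2000).
13. I. Amanatidis, I. Kleftogiannis, F. Falceto, and V. A. Gopar, arXiv:1206.1442.
14. M. Saha, B. K. Agarwalla, M. Kulkarni, and A. Purkayastha, Phys. Rev. Lett. **130**, 187101 (2023).
15. J. Shang and H. Hu, arXiv:2601.10056.
16. B. Sutherland and M. Kohmoto, Phys. Rev. B **36**, 5877 (1987).
17. J. Tworzydło, B. Trauzettel, M. Titov, A. Rycerz, and C. W. J. Beenakker, Phys. Rev. Lett. **96**, 246802 (2006).
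18. D. S. Fisher and P. A. Lee, Phys. Rev. B **23**, 6851 (1981).
19. A.-S. Bonnet-Ben Dhia and S. A. Nazarov, Acoust. Phys. **59**, 633 (2013).
20. A. Bera, A.-S. Bonnet-Ben Dhia, and L. Chesnel, arXiv:2005.06939.
21. R. Rado, J. London Math. Soc. **21**, 291 (1946).
22. J.-P. Kahane, *Hélices et quasi-hélices*, Adv. Math. Suppl. Stud. **7B**, 417 (1981).
23. P. Assouad, Bull. Soc. Math. France **111**, 429 (1983).
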